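\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{TA}{Theorem A}
\newtheorem*{TB}{Theorem B}
\newtheorem*{TC}{Theorem C}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{fact}[thm]{Fact}
\numberwithin{equation}{section}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\FF}{\mathbb F}
\newcommand{\lrc}[1]{\langle\!\langle{#1}\rangle\!\rangle}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Cob}{\operatorname{Cob}}
\newcommand{\coker}{\operatorname{coker}}

\begin{document}
\title{Loop spaces and the coherence of homotopy operations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An $H$-group is a loop space when an infinite sequence of higher homotopy
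operations vanishes coherently. We determine the rational homotopy groups for
which coherence may be omitted, up to phantom maps: they are those which leave
no room for a higher order Whitehead product. For a finite complex one
operation suffices, in a degree depending only on the dimension. We also
construct an $H$-group of finite type which is an $A_n$-space for every $n$,
but is not homotopy equivalent to a loop space.
\end{abstract}
\maketitle

\section{Introduction}

Every loop space is an $H$-group, that is, a homotopy-associative $H$-space
with a homotopy inverse. Stasheff \cite{St} showed that the converse requires
an infinite system of higher homotopies. Blanc \cite[Theorem A]{Bl1} expressed
the question in terms of homotopy groups: an $H$-group is a loop space if and
only if certain higher homotopy operations \emph{vanish coherently}. He gave a
version for spaces without a multiplication in \cite[Theorem B]{Bl2}, and
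related obstructions were later described by Andr\'e--Quillen cohomology
\cite{BDG,BJT}.

All these criteria call for an infinite sequence of compatible choices, and a
later obstruction may force one to revise an earlier choice. Here we ask
whether it is enough that each operation vanish, with no compatibility from one
to the next, and whether finitely many operations can suffice.

We use one operation $\lrc{D}$ for each $D\geq4$, with values in
$\pi_{D-1}X$, obtained by sorting Stasheff's obstructions by dimension. Their
coherent vanishing characterizes the $H$-groups which are $H$-equivalent to
loop spaces. (The operations of \cite{Bl1} do not see enough of the
multiplication for this; see Remark \ref{rblanc}.) The operation $\lrc{k+1}$
vanishes exactly when the Postnikov section $P_kX$ is $H$-equivalent to a loop
space, so our results can also be read without reference to any particular
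obstruction theory.

Let $V$ be a positively graded rational vector space of finite type. Set
$W^{i+1}=\Hom(V_i,\QQ)$, and let $\Lambda W$ be the free graded-commutative
algebra on $W$. We call $V$ \emph{sparse} if
$$
(\Lambda^{\geq3}W)^{n+1}=0\qquad\text{whenever } W^n\neq0 .
$$
This means that a delooping has no room for a rational Whitehead product of
order three or more. For example, $V$ is sparse if it is concentrated in odd
degrees, or in degrees $r,\dots,3r$.

\begin{TA}[Theorems \ref{tsparse} and \ref{tconverse} below]
The following are equivalent:
\begin{enumerate}
\item[(a)] $V$ is sparse.
\item[(b)] Every $H$-group $X$ of finite type with $\pi_*X\otimes\QQ\cong V$,
for which each operation $\lrc{D}$ vanishes, is weakly $H$-equivalent to a loop
space.
\end{enumerate}
\end{TA}

A weak $H$-equivalence is a homotopy equivalence which preserves the
multiplication up to a phantom map (\S\ref{snot}). For finite complexes there
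are no phantoms, and much more is true:

\begin{TB}[Theorem \ref{tfinite} below]
For every $d$ there is an $N=N(d)$ such that a finite $H$-group of dimension at
most $d$ is $H$-equivalent to a loop space if and only if the single operation
$\lrc{N+1}$ vanishes. Equivalently, its multiplication extends to an
$A_N$-form.
\end{TB}

We prove the analogous statement for spaces without a given multiplication, too.
Thus in the criteria of \cite{Bl1,Bl2} for a finite complex to have the homotopy
type of a loop space, one may replace the complex by one of its Postnikov
sections. In general coherence cannot be omitted, even if we assume more and ask
for less:

\begin{TC}[Theorem \ref{texample} below]
There is an $H$-group of finite type whose multiplication extends to an
$A_n$-form for every finite $n$, but which is not homotopy equivalent to any
loop space.
\end{TC}

The passage from Postnikov sections to a whole space was studied by Wilkerson
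\cite{Wi} and McGibbon and M{\o}ller \cite{MM}. The closest result we know is
that of Klaus \cite{Kl}, on a problem of McGibbon: a connected space with finite
homotopy groups is an $H$-space if all its Postnikov sections are. Our positive
results rest on the compactness argument familiar from that subject, and Theorem
B also uses the finiteness theorem of Curjel and Douglas \cite{CD}. The examples
use Zabrodsky's idea of mixing homotopy types at different primes \cite{Za1}.

\subsection{notation and conventions}\label{snot}
Spaces are pointed, connected, and of the homotopy type of $CW$ complexes.
\emph{Finite type} means that all homotopy groups are finitely generated (all
our spaces of finite type are simple). We write $P_kX$ for the Postnikov section
which retains $\pi_iX$ for $i\leq k$. A multiplication on $X$ induces one on
$P_kX$.

A homotopy equivalence $h:X\to\Omega Y$ is a \emph{weak $H$-equivalence} if
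every $P_kh$ is an $H$-map. The $H$-deviation of $h$ is then a phantom map
$X\times X\to\Omega Y$. In particular $h$ is an $H$-equivalence if $X$ is finite
dimensional, or has finite homotopy groups, or is a product of
Eilenberg--Mac~Lane spaces.

The $n$-th projective space of $G=\Omega Y$ is denoted by $B_nG$. Thus
$B_nG/B_{n-1}G\simeq\Sigma^nG^{\wedge n}$, and $(n+1)$-fold cup products vanish
on $B_nG$. The cohomology suspension of $a\in H^*Y$ is written
$a'\in H^{*-1}G$.

\subsection{organization}
In section \ref{cops} we define the operations. In section \ref{csparse} we show
that coherence is unnecessary in the sparse case, and in section \ref{cfinite}
we treat finite complexes. Section \ref{cconverse} completes the proof of
Theorem A. Section \ref{cexample}, which is independent of sections
\ref{csparse}--\ref{cconverse}, contains the proof of Theorem C.

\section{Higher homotopy operations}\label{cops}

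We first recall Stasheff's obstruction theory, in the form we shall need.

Let $X$ be a $CW$ complex with one vertex and a cellular multiplication $m$ with
strict unit. An \emph{$A_n$-form} extending $m$ consists of maps
$M_i:K_i\times X^i\to X$ for $2\leq i\leq n$, with $M_2=m$, where $K_i$ is the
associahedron of dimension $i-2$. The face and unit identities of \cite{St}
prescribe $M_i$, in terms of the earlier maps, on $\partial K_i\times X^i$ and
wherever a coordinate in $X^i$ is the base point. The remaining cells are
$$
K_i\times e_1\times\dots\times e_i\qquad(i\geq3,\ \dim e_j>0).
$$
We call them \emph{free}. Such a cell has dimension at least $2i-2$.

\begin{fact}[\cite{St,BV}]\label{fstasheff}
Forms can be transported along $H$-equivalences, and can be made cellular. The
$H$-space $X$ is $H$-equivalent to a loop space if and only if $m$ extends to an
$A_\infty$-form.
\end{fact}

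\begin{defn}\label{dops}
A \emph{partial form of level $D$} is a collection of cellular maps $M_i$
$(i\geq3)$, defined on the $D$-skeleta of $K_i\times X^i$, which together with
$M_2=m$ satisfy the face and unit identities there.

A partial form of level $D-1$ assigns to the boundary of each free $D$-cell an
element of $\pi_{D-1}X$. It extends to level $D$ if and only if all these
elements are zero. For $D\geq4$, the \emph{operation}
$$
\lrc{D}\ \subseteq\prod_{\text{free $D$-cells}}\pi_{D-1}X
$$
is the set of all families so obtained. It \emph{vanishes} if it contains $0$,
that is, if there is a partial form of level $D$. The operations \emph{vanish
coherently} if such forms can be chosen so that each extends the previous one.
\end{defn}

By Fact \ref{fstasheff}, coherent vanishing holds if and only if $X$ is
$H$-equivalent to a loop space. Vanishing alone has the following meaning:

\begin{prop}\label{pops}
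For $k\geq3$, the operation $\lrc{k+1}$ vanishes if and only if $P_kX$ is
$H$-equivalent to a loop space. This holds if $m$ extends to an $A_k$-form.
\end{prop}

\begin{proof}
Construct $P_kX$ from $X$ by attaching cells of dimension at least $k+2$, and
extend $m$ to it. The two spaces have the same $(k+1)$-skeleton, and thus the
same partial forms of level $k+1$. For $P_kX$ all later obstructions lie in
trivial groups, so such a form extends to an $A_\infty$-form. Conversely, a
cellular $A_\infty$-form on $P_kX$ restricts to level $k+1$.

Finally, a free cell of dimension at most $k+1$ has $2i-2\leq k+1$, so
$i\leq k$. A cellular $A_k$-form therefore determines a partial form of level
$k+1$.
\end{proof}

\section{Deloopings of Postnikov sections}\label{csparse}

We now show that in the sparse case each Postnikov section has only finitely
many deloopings compatible with its multiplication.

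\begin{lemma}\label{lmarked}
Let $\pi$ be a finitely generated graded abelian group in degrees $2,\dots,k$,
such that $\pi_{*+1}\otimes\QQ$ is sparse, and fix a bracket on $\pi\otimes\QQ$.
Up to homotopy equivalence there are only finitely many pairs $(Y,\phi)$ in
which $Y$ is simply connected and $\phi:\pi_*Y\cong\pi$ carries the rational
Whitehead product to the given bracket.
\end{lemma}

\begin{proof}
By induction on $k$ we may fix $P_{k-1}Y$ and the restriction of $\phi$ to its
homotopy groups. The pair is then determined by a $k$-invariant in the finitely
generated group $H^{k+1}(P_{k-1}Y;\pi_k)$. It suffices to show that this class is
determined modulo torsion.

Let $(\Lambda W^{<k},d)$ be the minimal model of $P_{k-1}Y$. The rational
$k$-invariant is represented by the differential
$d:W^k\to(\Lambda W^{<k})^{k+1}$ in the minimal model of $Y$. By sparseness this
map is purely quadratic. The quadratic part of the differential is dual to the
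Whitehead product \cite[\S13]{FHT}, so it is determined by the bracket.
\end{proof}

\begin{defn}
A \emph{delooping} of an $H$-group $P$ is a simply connected space $Y$ together
with an $H$-equivalence $h:P\to\Omega Y$. Two deloopings $(Y,h)$ and
$(\tilde Y,\tilde h)$ are \emph{equivalent} if $\Omega g\circ h\simeq\tilde h$
for some homotopy equivalence $g:Y\to\tilde Y$.
\end{defn}

\begin{lemma}\label{ldeloop}
Let $P$ be an $H$-group of finite type with finitely many nonzero homotopy
groups, such that $\pi_*P\otimes\QQ$ is sparse. Then $P$ has only finitely many
equivalence classes of deloopings.
\end{lemma}

\begin{proof}
A delooping identifies $\pi_{*+1}Y$ with $\pi_*P$, and Whitehead products with
Samelson products, up to the usual signs. By Lemma \ref{lmarked} we may
therefore fix $Y$ and the map $h_*$ on homotopy groups. Two choices of $h$ then
differ by an $H$-map $P\to P$ which is the identity on $\pi_*P$.

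The algebra $H_*(P;\QQ)$ is generated by spherical classes \cite{MiM}, so such a
map is the identity on rational homology. Since the rationalization $P_\QQ$ is a
product of Eilenberg--Mac~Lane spaces, all these maps have the same image in
$[P,P_\QQ]$. But $[P,P]\to[P,P_\QQ]$ is finite-to-one: the source may be
replaced by a finite skeleton, and then \cite[II, \S5]{HMR} applies.
\end{proof}

\begin{thm}\label{tsparse}
Let $X$ be an $H$-group of finite type with $\pi_*X\otimes\QQ$ sparse. Then $X$
is weakly $H$-equivalent to a loop space if and only if each $\lrc{D}$ vanishes.
\end{thm}

\begin{proof}
Necessity follows from Proposition \ref{pops}. For sufficiency, let
$\mathcal D_k$ be the set of equivalence classes of deloopings of $P_kX$. It is
nonempty by that Proposition, and finite by Lemma \ref{ldeloop}. Truncation
defines maps $\mathcal D_{k+1}\to\mathcal D_k$, and an inverse limit of nonempty
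finite sets is nonempty.

We thus obtain deloopings $(Y_k,h_k)$ and maps $Y_{k+1}\to Y_k$ which are
Postnikov sections and are compatible with the $h_k$ up to homotopy. Let $Y$ be
the homotopy limit of this tower. The map
$[X,\Omega Y]\to\lim_k[X,\Omega Y_k]$ is onto, so there is an
$h:X\to\Omega Y$ with $P_kh\simeq h_k$ for all $k$. This is a weak
$H$-equivalence.
\end{proof}

\section{Finite complexes}\label{cfinite}

For a finite complex the same compactness gives a bound on the stage which need
be considered.

\begin{thm}\label{tfinite}
For every $d\geq1$ there is an $N\geq3$ such that the following hold for every
finite complex $X$ of dimension at most $d$.
\begin{enumerate}
\item[(a)] $X$ is homotopy equivalent to a loop space if and only if $P_NX$ is,
and if and only if $X$ admits an $A_N$-form.
\item[(b)] If $X$ is an $H$-space, it is $H$-equivalent to a loop space if and
only if $\lrc{N+1}$ vanishes, and if and only if its multiplication extends to
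an $A_N$-form.
\end{enumerate}
\end{thm}

\begin{proof}
By Proposition \ref{pops}, it suffices to find $N$ such that an equivalence
(respectively, an $H$-equivalence) $P_NX\simeq\Omega Y_N$ implies the existence
of one between $X$ and a loop space. We shall take $N\geq2d+1$. Then
$[X\times X,X]\cong[X\times X,P_NX]$, so the hypothesis makes $X$ an $H$-space.
By \cite{CD}, only finitely many homotopy types of finite complexes of a given
dimension admit a multiplication. It is therefore enough to find an $N$ for each
such homotopy type, independent of the multiplication.

Fix $X$, and let $\mathcal T_k$ be the set of homotopy types of simply connected
spaces $Y$ with $\Omega Y\simeq P_kX$. By Hopf's theorem $\pi_*X\otimes\QQ$ is
concentrated in odd degrees. Hence it is sparse, and the rational Whitehead
products of any such $Y$ are zero. By Lemma \ref{lmarked}, $\mathcal T_k$ is
finite.

The images of the sets $\mathcal T_k$ in $\mathcal T_{2d}$ form a decreasing
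sequence. Choose $N$ so that this sequence is constant from $k=N$ on. Since all
the sets are finite, the stable image is the image of $\lim_k\mathcal T_k$.

Now suppose $e:P_NX\simeq\Omega Y_N$. The class of $P_{2d+1}Y_N$ lies in the
stable image. Taking a homotopy limit, we obtain a space $Y$ such that
$$
P_{2d+1}Y\simeq P_{2d+1}Y_N,\qquad P_k\Omega Y\simeq P_kX\ \text{ for all }k .
$$
In particular $H_i\Omega Y=0$ for $i>d$. Since $\dim X\leq d$, the equivalence
$P_{2d}X\to P_{2d}\Omega Y$ given by $e$ lifts to a map $h:X\to\Omega Y$. This
map is a homology isomorphism through degree $2d$, and hence in all degrees.
Both spaces are simple, so $h$ is a homotopy equivalence.

If $e$ is an $H$-map, the two maps $X\times X\to\Omega Y$ which compare the
multiplications become homotopic in $P_{2d}\Omega Y$. As
$\dim(X\times X)\leq2d$, they are homotopic, and $h$ is an $H$-map.
\end{proof}

\begin{remark}
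The dependence on $d$ cannot be removed, because of Zabrodsky's finite complexes
which are $A_{p-1}$-spaces but not $A_p$-spaces \cite{Za1}. The proof gives no
numerical value for $N(d)$.
\end{remark}

\section{The non-sparse case}\label{cconverse}

In this section we construct, for any $V$ which is not sparse, an $H$-group
whose operations all vanish but which has no delooping. One prime will force any
delooping to have a nonzero rational $k$-invariant. Infinitely many other primes
will force the rational $k$-invariants to be zero.

\subsection{twisted products}
Let $R$ be $\ZZ$ or $\ZZ/p$. For an $H$-space $G$ and
$\gamma\in H^{n-2}(G\wedge G;R)$, we write $G\times_\gamma K(R,n-2)$ for the
product space with the multiplication
$$
(g_1,t_1)(g_2,t_2)=(g_1g_2,\ t_1+t_2+\gamma(g_1,g_2)).
$$
Thus the fundamental class of the second factor has reduced coproduct $\gamma$.
We use the standard description of the multiplication on a two-stage system
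(cf.\ \cite{Za2}):

\begin{fact}\label{ftwist}
Let $U$ be simply connected and $G=\Omega U$. Let $E$ be the homotopy fibre of a
class $\kappa\in H^n(U;R)$ with $\kappa'=0$. Then $\kappa|_{B_2G}$ is pulled back
from $B_2G/B_1G$, and so from some $\gamma\in H^{n-2}(G\wedge G;R)$. Moreover,
$\Omega E$ is $H$-equivalent over $G$ to $G\times_{\pm\gamma}K(R,n-2)$.

If $\kappa$ is the sum of a product $ab$ and of triple products, one may take
$\gamma=\pm a'\otimes b'$. All signs depend only on the degrees.
\end{fact}

\subsection{the Rothenberg--Steenrod spectral sequence}\label{srs}
The filtration of a simply connected space $Y$ by the projective spaces of
$\Omega Y$ gives a multiplicative spectral sequence converging to $H^*(Y;R)$,
natural in $Y$ and $R$ \cite{RS}. The differential $d_t$ raises filtration by
$t$. In the range where $H^*(\Omega Y;R)$ is free, $E_1$ is its cobar
construction.

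We need one computation. Let $R$ be $\QQ$, or $\ZZ_{(p)}$ or $\FF_p$ with $p>l$.
Suppose a Hopf algebra over $R$ is free graded-commutative on primitive
generators $a'$ through degree $l$. Then through total degree $l$ the cohomology
of its cobar construction is free graded-commutative on the classes $a=[a']$,
which have filtration $1$.

We shall also use the cobar construction $\Cob(C,\beta)$ of a differential
coalgebra, whose differential is the sum of the internal differential and the
reduced coproduct.

\begin{lemma}\label{lbock}
Let $Y$ be simply connected of finite type, let $q$ be a prime, and let $\beta$
be the mod $q$ Bockstein. Then for all $j$
$$
\dim H^j(Y;\QQ)\ \leq\ \dim H^j\Cob\bigl(H^*(\Omega Y;\FF_q),\beta\bigr).
$$
\end{lemma}

\begin{proof}
We use the d\'ecalage construction of Berthelot and Ogus (see \cite[\S6]{BMS}).
Let $A$ be the algebra of normalized $\ZZ_{(q)}$-chains on the Moore loops of
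$Y$, using only simplices with all vertices at the unit. Set
$$
\tilde A_n=\{q^{-n}a\mid a\in A_n,\ \partial a\in qA_{n-1}\}\subseteq
A_n\otimes\QQ .
$$
This is a connected differential graded algebra, free over $\ZZ_{(q)}$, with
$\tilde A\otimes\QQ=A\otimes\QQ$. The rule $q^{-n}a\mapsto[a]$ defines a map of
differential graded algebras
$$
\tilde A/q\longrightarrow(H_*(\Omega Y;\FF_q),\beta).
$$
This map is a quasi-isomorphism, and $H_*\tilde A$ is of finite type. Indeed,
$A$ is a direct sum of complexes $\ZZ_{(q)}$ and
$q^r:\ZZ_{(q)}\to\ZZ_{(q)}$. The construction replaces $q^r$ by $q^{r-1}$ when
$r\geq1$, and leaves the summands with $r=0$ acyclic.

The bar construction on $\tilde A$ is therefore a free complex with homology of
finite type. Rationally it computes $H_*(Y;\QQ)$. Modulo $q$ it is
quasi-isomorphic to the bar construction on $(H_*(\Omega Y;\FF_q),\beta)$. The
inequality follows from the universal coefficient theorem and duality.
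\end{proof}

\subsection{the first prime}\label{sfirst}
Assume that $V$ is not sparse, and choose a homogeneous basis of $W$. There is a
nonzero monomial $\mu=x_1\cdots x_s$ in the basis elements, with $s\geq3$, of
some degree $N$, and a basis element $z$ of degree $N-1$. The $x_k$ need not be
distinct, and for degree reasons none of them is $z$. Fix a prime $q>N$, and put
$n_k=|x_1\cdots x_k|$.

Let $U_1=\prod_{y\neq z}K(\ZZ,|y|)$, where $y$ runs over the basis and also
denotes the corresponding fundamental class. Put $w_1=x_1$. For
$2\leq k\leq s-1$, let $U_k$ be the homotopy pullback of
$$
U_{k-1}\xrightarrow{\ w_{k-1}x_k\ }K(\ZZ,n_k)\xleftarrow{\ q\ }K(\ZZ,n_k).
$$
It carries an integral class $w_k$ with $qw_k=w_{k-1}x_k$; in particular
$qw_k'=0$. It is also the fibre of the mod $q$ reduction of $w_{k-1}x_k$, so by
Fact \ref{ftwist}
$$
\Omega U_k\simeq\Omega U_{k-1}\times_{\pm w_{k-1}'\otimes x_k'}K(\ZZ/q,n_k-2).
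$$
Let $e_k$ be the fundamental class of the last factor. The fibre of the integral
class $w_{k-1}x_k$ maps to $U_k$, and $w_k$ vanishes on it. We use the splitting
induced from the loops on that fibre, so that $w_k'=\pm\beta e_k$ modulo $q$.

Set $U=U_{s-1}$ and $w=w_{s-1}x_s$, so that $q^{s-2}w=\mu$. For an integer
$c\equiv1\pmod{q^{s-2}}$, let $Y_c$ be the fibre of $cw:U\to K(\ZZ,N)$. The class
$cw-w$ is a multiple of $\mu$, and $s\geq3$. By Fact \ref{ftwist}, all the spaces
$\Omega Y_c$ are $H$-equivalent over $\Omega U$ to the same $H$-group
$$
X^0=\Omega U\times_{\pm w_{s-1}'\otimes x_s'}K(\ZZ,N-2).
$$
Let $z'$ be the fundamental class of the last factor. After inverting $q$, the
space $X^0$ is $\prod_yK(\ZZ,|y|-1)$ with the product multiplication, the product
now being over the whole basis.

\begin{lemma}\label{lfirst}
Let $Y$ be simply connected of finite type. Suppose that
$H^*(\Omega Y;\FF_q)\cong H^*(X^0;\FF_q)$ as coalgebras with Bockstein. Then
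$$
\dim H^{N-1}(Y;\QQ)<\dim(\Lambda W)^{N-1}.
$$
\end{lemma}

\begin{proof}
Put $C=H^*(X^0;\FF_q)$. Through degree $N+1$ it is free graded-commutative on the
classes $y'$, $e_k$ and $\beta e_k$. Thus through degree $N$ the Hopf algebra
$H(C,\beta)$ is free graded-commutative on the $y'$. These classes are primitive
in $H(C,\beta)$, including $z'$, since $w_{s-1}'\otimes x_s'$ is a
$\beta$-boundary.

Filter $\Cob(C,\beta)$ by word length. By \S\ref{srs}, the resulting $E_2$-term is
free graded-commutative on the basis elements $y$ through total degree $N$. The
cocycle $[x_1'|\cdots|x_s']$ represents the nonzero monomial $\mu$ there. But in
$\Cob(C,\beta)$ we have
$$
d[e_k]=\pm[w_k']\pm[w_{k-1}'|x_k']\quad(2\leq k\leq s-1),\qquad
d[z']=\pm[w_{s-1}'|x_s'] .
$$
Hence in its cohomology ring
$$
[x_1'][x_2']\cdots[x_s']=\pm[w_2'][x_3']\cdots[x_s']=\dots=
\pm[w_{s-1}'][x_s']=0 .
$$
So some differential from total degree $N-1$ is nonzero, and
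$$
\dim H^{N-1}\Cob(C,\beta)<\dim(\Lambda W)^{N-1}.
$$
Now apply Lemma \ref{lbock}.
\end{proof}

\subsection{the other primes}\label{sother}
Choose a sequence $y_1,y_2,\dots$ in which every basis element occurs infinitely
often. Choose classes $u_i$ of strictly increasing degrees
$|u_i|>\max(N,|y_i|+1)$, and distinct primes $p_i>\max(q,|y_i|+|u_i|+2)$, as
follows.
\begin{enumerate}
\item[(i)] If $W$ is infinite dimensional, each $u_i$ is a basis element, and we
put $X^1=X^0$.
\item[(ii)] If $W$ is finite dimensional, $u_i$ is the fundamental class of a new
space $K(\ZZ/p_i,|u_i|)$, and we put
$X^1=X^0\times\prod_iK(\ZZ/p_i,|u_i|-1)$.
\end{enumerate}
Define
$$
X=X^1\times\prod_iK(\ZZ/p_i,|y_i|+|u_i|-2),
$$
with the multiplication twisted on the $i$-th factor by $\pm y_i'\otimes u_i'$,
using the sign of Fact \ref{ftwist}. The classes $y_i'$ and $u_i'$ are primitive
modulo $p_i$, so the twisting classes are cocycles. Thus $X$ is an $H$-group of
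finite type, and $\pi_*X\otimes\QQ\cong V$.

\begin{thm}\label{tconverse}
Every operation $\lrc{D}$ of $X$ vanishes, but $X$ is not weakly $H$-equivalent
to a loop space.
\end{thm}

\begin{proof}
(a) For a finite set $I$ of indices, let $X_I$ be the quotient of $X$ which
retains $X^0$ and the factors indexed by $I$. Any given Postnikov section of $X$
is a Postnikov section of some $X_I$. By Proposition \ref{pops}, it suffices to
deloop $X_I$.

Choose $c\equiv1\pmod{q^{s-2}}$ divisible by $p_i$ for all $i\in I$. For each such
prime $p$, the class $cw$ is zero modulo $p$. Hence the fundamental class of the
fibre of $Y_c\to U$ extends to $H^{N-1}(Y_c;\FF_p)$. The suspension of this
extension differs from $z'$ by a primitive class of $\Omega U$. Since $p>q>N$,
that primitive class is a linear combination of the $y'$ with $y\neq z$. After
correcting the extension, we have a class $z\in H^{N-1}(Y_c;\FF_p)$ which suspends
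to $z'$.

All the $y_i$ and $u_i$ with $i\in I$ are now mod $p_i$ classes on $Y_c$, or on
$Y_c\times\prod_{i\in I}K(\ZZ/p_i,|u_i|)$ in case (ii). By Fact \ref{ftwist}, the
fibre of the products $(y_iu_i)_{i\in I}$ is a delooping of $X_I$.

\smallskip
(b) Suppose that $X$ is weakly $H$-equivalent to $\Omega Y$, with $Y$ simply
connected. The rational spectral sequence of \S\ref{srs} for $Y$ has
$E_2=\Lambda W$. The projection $X\to X^0$ is an $H$-map and a mod $q$ homology
isomorphism, so by Lemma \ref{lfirst} this spectral sequence does not collapse.
Let $d_r$ $(r\geq2)$ be its first nonzero differential. As $d_r$ is a derivation,
there is a basis element $y$ with
$$
f=d_ry\neq0\quad\text{in }\Lambda^{r+1}W .
$$
Choose a large $i$ with $y_i=y$, and write $p=p_i$, $u=u_i$, $n=|y|$ and $j=|u|$.
We take $i$ so large that $f$ is $p$-integral and nonzero modulo $p$. In case
(ii) we also require that $j$ exceed $r+1$ times the top degree of $W$.

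Let $Z=P_{n+j-2}Y$. Localized at $p$, the $H$-group $\Omega Z=P_{n+j-3}X$ is a
product of Eilenberg--Mac~Lane spaces with the product multiplication. So through
total degree $n+j+1$, the term $E_2(Z;\FF_p)$ is free graded-commutative on the
basis elements of degree at most $n+j-2$, together with $u$ and $\beta u$ in case
(ii).

We claim that $d_t=0$ on these generators for $2\leq t<r$, and that $d_ry$ is the
reduction of $f$. Let $Z_0=Z$ in case (i), and $Z_0=P_{j-1}Y$ in case (ii).
Through total degree $n+j+1$, the term $E_2(Z_0;\ZZ_{(p)})$ is free over
$\ZZ_{(p)}$, and embeds in $E_2(Y;\QQ)$. Suppose that the differentials before
$d_t$ vanish through total degree $n+j$, where $t\leq r$. Then through total
degree $n+j+1$ the term $E_t(Z_0;\ZZ_{(p)})$ is a submodule of $E_2$, so it embeds
in $E_t(Y;\QQ)=\Lambda W$. By induction, $d_t$ vanishes through total degree $n+j$
for $t<r$, and $d_ry=f$. Pulling back to $Z$ and reducing modulo $p$ proves the
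claim for the basis elements. In case (ii), there are no monomials of length
between $3$ and $r+1$ in degrees $j+1$ and $j+2$. This proves the claim for $u$
and $\beta u$.

It follows that $E_r(Z;\FF_p)$ is a subspace of $E_2(Z;\FF_p)$ in total degree
$n+j+1$. For degree reasons, neither $f$ nor $d_ru$ involves $u$. Therefore
\begin{equation}\label{ediff}
d_r(yu)=fu\pm y\,d_ru\neq0 .
\end{equation}

On the other hand, let $\kappa\in H^{n+j}(Z;\FF_p)$ be the component of the next
$k$-invariant of $Y$ which belongs to the factor $K(\ZZ/p,n+j-2)$ of $X$. Since
$X$ is a product as a space, $\kappa'=0$. Let $\gamma$ be as in Fact
\ref{ftwist}. On $X$, the fundamental class given by that Fact differs from the
fundamental class of our factor by a class pulled back from $\Omega Z$. Comparing
reduced coproducts, we see that $\gamma$ differs from $\pm y'\otimes u'$ by a
cobar boundary. Thus $\kappa$ is represented in filtration $2$ by $\pm yu$, and
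$yu$ is a permanent cycle. This contradicts \eqref{ediff}.
\end{proof}

Theorems \ref{tsparse} and \ref{tconverse} together prove Theorem A.

\begin{remark}\label{rblanc}
Let $m$ be the multiplication on $X$, and let $m_0$ be obtained from it by
omitting the twisting class $w_{s-1}'\otimes x_s'$. Then $(X,m_0)$ is a loop
space: use $U\times K(\ZZ,N-1)$ in place of $Y_c$, for all $i$ at once.

The delooped $\Pi$-algebra of \cite[\S3]{Bl1} is defined by extending maps
$T\to X$ over the James construction $JT$, where $T$ is a wedge of spheres. The
omitted class is torsion, while the powers of $T$ have torsion-free cohomology,
which detects the cohomology of $JT$. Hence these extensions are homotopic for
$m$ and $m_0$, and the two delooped $\Pi$-algebras agree.

The operations of \cite{Bl1} depend only on this $\Pi$-algebra and on the space
$X$, so they cannot distinguish $m$ from $m_0$. The conclusion of
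\cite[Theorem A]{Bl1} should therefore be read as a homotopy equivalence of
spaces, as in \cite{Bl2}, rather than as an $H$-equivalence.
\end{remark}

\section{An $A_n$-space for every $n$}\label{cexample}

The spaces of the previous section become loop spaces when the multiplication is
changed. We now give an example for which no such change helps. Let $S$ be the
infinite set of primes $p>5$ with $p\equiv5\pmod8$.

\subsection{the base space}
For $p\in S$, the group $\mu_4\wr\Sigma_2\subset GL_2(\ZZ_p)$ has order $32$. Its
invariants are polynomial on $t_1^4+t_2^4$ and $t_1^4t_2^4$. By Clark and Ewing
\cite{CE}, there is a simply connected $p$-complete space $U_p$ with
$$
H^*(U_p;\ZZ_p)=\ZZ_p[x,y],\qquad|x|=8,\quad|y|=16 .
$$
The mod $p$ cohomology of $\Omega U_p$ is exterior on generators of degrees $7$
and $15$. Let $U_3$ be the $3$-completion of $\Omega S^9\times\Omega S^{17}$, with
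$x$ and $y$ the bottom classes of the two factors.

Put $L=K(\ZZ,8)\times K(\ZZ,16)$. For $p\in S\cup\{3\}$, the fibre of the map
$(x,y):U_p\to L^\wedge_p$ is $7$-connected, and its homotopy groups are finite
$p$-groups. Its connectivity tends to infinity with $p$. Let $U$ be the homotopy
pullback of
$$
L\longrightarrow\prod_{p\in S\cup\{3\}}L^\wedge_p\longleftarrow
\prod_{p\in S\cup\{3\}}U_p .
$$
Then $U$ is $7$-connected and of finite type, and each map $U\to U_p$ is a mod $p$
homology isomorphism. Put $G=\Omega U$.

In $H^*(\Omega S^9;\ZZ)$ we have $x^3=6\gamma_3$, where $\gamma_3$ is the divided
power. So $x^3=3w$ for some $w\in H^{24}(U;\ZZ)$, and $w=2\gamma_3$ on $U_3$.

\subsection{the $H$-group}
Let $\tau$ be the pullback of spectra
$$
\Sigma^{24}H\ZZ\longrightarrow\prod_{p\in S}\Sigma^{24}H\ZZ_p\longleftarrow
\prod_{p\in S}\Sigma^{24}\mathbb S^\wedge_p,
$$
where $\mathbb S$ is the sphere spectrum, and put $T=\Omega^\infty\tau$. The fibre
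of $\tau\to\Sigma^{24}H\ZZ$ is $\rho=\prod_{p\in S}\rho_p$. Here $\rho_p$ is
$(2p+20)$-connected, and its homotopy groups are finite $p$-groups. There are
exact sequences
\begin{equation}\label{etau}
\rho^0(B_nG)\to\tau^0(B_nG)\to H^{24}(B_nG;\ZZ)\to\rho^1(B_nG).
\end{equation}
For $p\in S$, the mod $p$ cohomology of $B_nG$ is finite, and vanishes above
degree $23n$. Hence $\rho_p^0(B_nG)$ and $\rho_p^1(B_nG)$ are finite $p$-groups,
which are trivial for large $p$. So the outer groups in \eqref{etau} are finite,
of order prime to $3$.

Since $x^3$ vanishes on $B_2G$, the class $w|_{B_2G}$ is killed by $3$. By
\eqref{etau} it lifts to a class $\varphi\in\tau^0(B_2G)$ with $3\varphi=0$.

Maps $B_nG\to T$ correspond to $A_n$-maps $G\to\Omega T$, compatibly as $n$ varies
(\cite{St}, \cite[Theorem 6.1]{Ts2}). The homotopy fibre of an $A_n$-map is an
$A_n$-space \cite[Theorem 4.4]{Ts1}, with the multiplication given by the
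underlying $A_2$-map. Let $X$ be the homotopy fibre of the $A_2$-map
$G\to\Omega T$ which corresponds to $\varphi$. It is a $6$-connected $H$-space of
finite type.

\begin{prop}\label{pan}
The multiplication of $X$ extends to an $A_n$-form for every $n$.
\end{prop}

\begin{proof}
It suffices to extend $\varphi$ over $B_nG$. Choose $c\equiv1\pmod3$ which
annihilates both $\rho^1(B_nG)$ and $\rho^0(B_2G)$. Then $cw$ lifts to some
$\psi\in\tau^0(B_nG)$. The class $\psi|_{B_2G}-\varphi$ lies over
$(c-1)w|_{B_2G}=0$, so it comes from $\rho^0(B_2G)$. Therefore
$c\psi|_{B_2G}=c\varphi=\varphi$.
\end{proof}

\subsection{the cohomology of a delooping}
Put
$$
h(t)=\frac{(1+t^7)(1+t^{15})}{1-t^{22}} .
$$

\begin{lemma}\label{lbetti}
The mod $p$ Poincar\'e series of $X$ agrees with $h(t)$ through degree $22$ if
$p=3$, and through degree $16p$ if $p\in S$.
\end{lemma}

\begin{proof}
For $p\in S$ the $3$-torsion class $\varphi$ becomes zero on completing $T$ at
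$p$. So $X$ has the mod $p$ homology of
$\Omega U_p\times\Omega^\infty\Sigma^\infty S^{22}$. The homology of the second
factor is polynomial on its bottom class $\iota$ below the degree of
$\beta Q^{12}\iota$, which is $24p-3$.

At $3$ we have $T\simeq K(\ZZ,24)$. So $X$ has the mod $3$ homology of
$\Omega E\times\Omega^2S^{17}$, where $E$ is the fibre of
$\gamma_3:\Omega S^9\to K(\ZZ,24)$. There is a $3$-local fibration
$$
J_2S^8\to\Omega S^9\to\Omega S^{25}
$$
\cite{To}, and $\Omega S^{25}\to K(\ZZ,24)$ is $3$-locally $27$-connected. Hence
$J_2S^8\to E$ is $3$-locally $26$-connected. Since
$H^*(J_2S^8;\FF_3)=\FF_3[x]/(x^3)$, the Eilenberg--Moore spectral sequence shows
that the series of $\Omega E$ is $1+t^7+t^{22}$ through degree $22$. That of
$\Omega^2S^{17}$ is $1+t^{15}$ in this range.
\end{proof}

\begin{lemma}\label{lem}
Let $p$ be an odd prime, let $Y$ be $7$-connected of finite type, and put
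$R=H^*(Y;\FF_p)$. Suppose that the mod $p$ Poincar\'e series of $\Omega Y$ agrees
with $h(t)$ through degree $M$, where $22\leq M<22p$. Then there are classes
$x\in R^8$ and $y\in R^{16}$ such that:
\begin{enumerate}
\item[(a)] The map $\FF_p[x,y]\to R$ is an isomorphism through degree $22$.
\item[(b)] The dimension of its kernel in degree $24$ is $1-\dim R^{23}$.
\item[(c)] If $R^{23}=0$ and $f$ spans that kernel, then $\FF_p[x,y]/(f)\to R$ is
an isomorphism through degree $M$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $A$ be one of the algebras $\FF_p[x]$, $\FF_p[x,y]$, or $\FF_p[x,y]/(f)$ with
$f\neq0$ of degree $24$. By \cite{Ta}, $\Tor^A=\Tor^A(\FF_p,\FF_p)$ is
respectively
$$
\Lambda(\xi),\qquad\Lambda(\xi,\eta),\qquad\Lambda(\xi,\eta)\otimes\Gamma[\zeta].
$$
Here $\Gamma$ denotes divided powers, $\xi$ and $\eta$ lie in $\Tor_1$, and
$\zeta$ lies in $\Tor_2$. Their total degrees (internal minus homological) are
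$7$, $15$ and $22$.

Suppose that $A$ is generated in degrees less than $k$, and that an algebra map
$A\to R$ is an isomorphism in those degrees, where $k\leq22p$. Write $\ker^l$ and
$\coker^l$ for its kernel and cokernel in degree $l$, and $\Tor^A_{(l)}$ for the
part of total degree $l$. We claim that for $l\leq k-1$
\begin{equation}\label{ecount}
\dim H^l(\Omega Y;\FF_p)=\dim\Tor^A_{(l)}+\dim\coker^{l+1}+\dim\ker^{l+2}.
\end{equation}

Both augmentation ideals begin in degree $8$. So the bar complexes of $A$ and $R$
agree in length $s$ and internal degree less than $k+8(s-1)$. It follows that
$\Tor_s^A\cong\Tor_s^R$ in total degrees at most $k-1$ when $s\geq3$. In internal
degrees at most $k+1$, the complexes differ only in length $1$, and every element
of $A$ of degree at least $k$ is decomposable. Thus in these internal degrees
$\Tor_1^R$ exceeds $\Tor_1^A$ by the cokernel, and $\Tor_2^R$ exceeds $\Tor_2^A$
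by the kernel. The right side of \eqref{ecount} is therefore
$\dim\Tor^R_{(l)}$.

In the Eilenberg--Moore spectral sequence $\Tor^R\Rightarrow H^*(\Omega Y;\FF_p)$,
classes in $\Tor_1^R$ and $\Tor_2^R$ are permanent cycles. In total degrees at
most $k-1<22p$, all other classes come from $\Tor^A$, and so are sums of products
of $\xi$, $\eta$ and $\zeta$. They are permanent cycles too. This proves
\eqref{ecount}.

If the series of $\Tor^A$ agrees with that of $\Omega Y$ through degree $k-1$,
then \eqref{ecount} for $l=k-2$ and $l=k-1$ shows that $A\to R$ is also an
isomorphism in degree $k$. By the Hurewicz theorem we may begin with
$A=\FF_p[x]$ and $k=9$, and this carries us through degree $15$. For $k=16$,
formula \eqref{ecount} gives $\ker^{16}=0$ and $\dim\coker^{16}=1$, which provides
$y$. Continuing with $A=\FF_p[x,y]$ proves (a). For $k=23$ and $l=22$, the formula
reads $2=1+\dim R^{23}+\dim\ker^{24}$, which is (b). Finally, for
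$A=\FF_p[x,y]/(f)$ the series of $\Tor^A$ is $h(t)$, and the induction proves (c).
\end{proof}

\begin{thm}\label{texample}
The space $X$ is an $H$-group of finite type whose multiplication extends to an
$A_n$-form for every $n$. It is not homotopy equivalent to a loop space.
\end{thm}

\begin{proof}
The first statement follows from Proposition \ref{pan}, since a connected
$A_3$-space is an $H$-group. Suppose that $X\simeq\Omega Y$. Then $Y$ is
$7$-connected and of finite type, and Lemmas \ref{lbetti} and \ref{lem} apply at
$3$ and at each $p\in S$.

\smallskip
(a) At the prime $3$, Lemma \ref{lem}(a) gives $H^{20}(Y;\FF_3)=0$. By instability
and the Adem relation $\mathcal P^4=\mathcal P^1\mathcal P^3$,
$$
x^3=\mathcal P^4x=\mathcal P^1\mathcal P^3x=0 .
$$
Lemma \ref{lem}(b) now gives $H^{23}(Y;\FF_3)=0$. Hence $H_{23}(Y;\ZZ)$ is finite.
Since $Y$ has finite type, $H^{23}(Y;\FF_p)=0$ for all but finitely many $p$.

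\smallskip
(b) Choose such a prime $p$ in $S$. Then $H^*(Y;\FF_p)=\FF_p[x,y]/(f)$ through
degree $16p$, with $0\neq f=\lambda x^3+\nu xy$. Write $f=x^kg$, where
$k\in\{1,3\}$ and $x$ does not divide $g$. Lift $\mathcal P^1x$ and
$\mathcal P^1y$ to homogeneous polynomials. They define a derivation $\theta$ of
$\FF_p[x,y]$ which covers $\mathcal P^1$.

The polynomial $\theta f$ has degree $24+2(p-1)\leq16p$ and maps to zero, so it is
divisible by $f$. From
$$
\theta f=kx^{k-1}g\,\theta x+x^k\theta g
$$
we deduce that $x$ divides $\theta x$. Moreover, $\theta y$ has degree
$16+2(p-1)\equiv8\pmod{16}$, so $x$ divides $\theta y$ as well. Thus the image of
$\theta$ lies in the ideal $(x)$.

Since $p>8$, in $H^{16p}(Y;\FF_p)$ we have
$$
y^p=\mathcal P^8y=\tfrac1{8!}(\mathcal P^1)^8y .
$$
Therefore $y^p-\theta^8y/8!$ is divisible by $f$ in $\FF_p[x,y]$. Both
$\theta^8y$ and $f$ are divisible by $x$, so $x$ divides $y^p$. This is a
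contradiction.
\end{proof}

\begin{remark}
The rational homotopy of $X$ has rank one in degrees $7$, $15$ and $22$, and is
zero otherwise. Thus a single even-dimensional generator is enough for Theorem
\ref{tsparse} to fail, even under the hypothesis of $A_n$-forms for all $n$. We
have not determined whether such a stronger counterexample exists for every $V$
which is not sparse. Nor have we determined whether, for sparse $V$, that
hypothesis removes the phantom ambiguity from Theorem \ref{tsparse}.
\end{remark}

\end{document}
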